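\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\title{Flatness estimates and a Liouville theorem for the Aronsson equation with degenerate convex Hamiltonians.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\qed}{\hfill$\Box$\bigskip}

\begin{document}
\maketitle

\section{Introduction}

It was recently shown in \cite{O} that infinity harmonic functions have a H\"older continuous gradient in every dimension. These functions are the solutions, for $H(p)=|p|^2$, of the Aronsson equation
\begin{equation}\label{ar}
D^2u\,DH(Du)\cdot DH(Du)=0\quad\mbox{in }\Omega\subset\R^n .
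\end{equation}
When $H$ is convex and $C^1$, every absolute minimizer of $\|H(Du)\|_{L^\infty}$ is a viscosity solution of (\ref{ar}), see \cite{CWY}.

For general Hamiltonians the theory is complete only in the plane. After the work of Savin \cite{S} and of Wang and Yu \cite{WY}, it was proved by Fa, Wang and Zhou \cite{FWZ} that if $H$ is convex, coercive and not constant on any segment, then planar absolute minimizers are $C^1$, and the entire ones with linear growth are affine. In higher dimensions the same hypothesis makes all blow-ups linear \cite{FWZ}. Differentiability at every point is due to Evans and Smart \cite{ES} for $H=|p|^2$, and to Fa, Miao and Zhou \cite{FMZ} when $D^2H$ lies locally between two positive constants.

The continuity of the gradient and the Liouville property depend on the same estimate. Suppose that $u$ is a Lipschitz solution in $B_1$ and that $w=u-p_0\cdot x$ satisfies $|w|\le\eps$. One would like the Lipschitz constant of $w$ in $B_{1/2}$ to be small. Interpolation only bounds the $C^{0,\gamma}$ seminorm of $w$ by $C\eps^{1-\gamma}$. Nothing better holds if $H$ is constant on a segment $[p_0-e,p_0+e]$, since one may then take $w=\eps\sin(e\cdot x/\eps)$; see Katzourakis \cite{K}.

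We prove, in every dimension and for all $\gamma<1$, a bound by a power of $\eps$ which does not depend on $\gamma$. This gives the Liouville property for solutions that approach a linear function at any power rate. We do not reach $\gamma=1$, so neither the continuity of the gradient nor the Liouville property without a rate is settled here.

\medskip
Our two hypotheses are the following.
\begin{itemize}
\item[(H1)] $H$ is convex and $C^{1,1}_{\rm loc}$, and $\R^n$ is a countable union of closed sets $Z_j$ such that, for some $c_j>0$,
$$(DH(p)-DH(q))\cdot(p-q)\ge c_j|p-q|^2\quad\mbox{for all }p,q\in Z_j.$$
\item[(H2)] There is a symmetric matrix $S$ with eigenvalues in $(0,1)$ such that every sequence $\delta\to0^+$ has a subsequence along which
$$G_\delta(\zeta)=\delta^{-1}\big(H(p_0+\delta^S\zeta)-H(p_0)-DH(p_0)\cdot\delta^S\zeta\big)$$
converges locally uniformly to a function satisfying (H1).
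\end{itemize}
Here $\delta^S=e^{S\log\delta}$, and $\kappa$ will denote the least eigenvalue of $S$. By Proposition \ref{classes}, both hypotheses hold at every $p_0$ in each of these cases:
\begin{itemize}
\item[(a)] $H$ is $C^{1,1}_{\rm loc}$ and locally strongly convex, as in \cite{FMZ}.
\item[(b)] $H$ is convex and $C^\infty$, and its graph has contact of finite order with each tangent line. This includes every real analytic, convex and coercive $H$.
\item[(c)] $H(p)=\sum_i c_i|p_i|^{r_i}$ with $c_i>0$ and $r_i\ge2$. This includes the absolutely minimizing Lipschitz extensions for the $\ell^q$ distances, $1<q\le2$.
\end{itemize}

\begin{theo}\label{th1}
Let $H$ satisfy {\rm(H1)}, and {\rm(H2)} at $p_0$. Let $0<\beta<\kappa$, $0<\gamma<1$ and $L\ge1$. There is $\eps_0>0$ with the following property. If $u$ is a viscosity solution of (\ref{ar}) in $B_1$, and $w=u-p_0\cdot x$ is $L$-Lipschitz with $|w|\le\eps\le\eps_0$, then
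$$|w(x)-w(y)|\le\eps^\beta|x-y|^\gamma\quad\mbox{for all }x,y\in B_{1/2}.$$
\end{theo}

For $H=|p|^2$, a one-sided gradient estimate for flat solutions was proved in \cite{ES}, and a bound of the above type with some $\beta>0$ and $\gamma=1$ follows from \cite{O} by interpolation. In Theorem \ref{th1} the Hessian of $H$ may be discontinuous, or degenerate along hypersurfaces, so the equation need not resemble the infinity Laplace equation at any scale.

The main new fact is that, for an entire Lipschitz subsolution $u$ and supersolution $v$, the function
$$\omega(a)=\sup_x\,\big(u(x+a)-v(x)\big)$$
is convex whenever it is finite. Functions of this kind were used by Barles and Busca \cite{BB} to prove comparison principles. The propagation of maxima along characteristic lines goes back to Bony \cite{Bo}, and a discrete form of it underlies \cite{ACJS}. In Section 2 we prove a version which is uniform in the length of the line. In Section 3 we blow up $\omega$ at second order. Among the Hessians that can occur we choose an extremal one, and show that it has no negative eigenvalue. Theorem \ref{th1} then follows by compactness. As in \cite{IS} and \cite{BD}, the limit equation is either the original one or a tangent one, according to the size of the normalization.

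The consequences for entire solutions are as follows.

\begin{theo}\label{th2}
Let $H$ satisfy {\rm(H1)} and let $u$ be a Lipschitz viscosity solution of (\ref{ar}) in $\R^n$.
\begin{itemize}
\item[\rm(i)] If {\rm(H2)} holds at $p_0$ and $u(x)=p_0\cdot x+O(|x|^\alpha)$ at infinity for some $0\le\alpha<1$, then $u$ is affine.
\item[\rm(ii)] For every $a\in\R^n$,
$$\sup_x\,\big(u(x+a)-u(x)\big)=\mathop{\rm ess\,sup}_x\,Du(x)\cdot a.$$
In particular, if $u-p_0\cdot x$ has a modulus of continuity which is $o(r)$ as $r\to\infty$, then $u$ is affine.
\end{itemize}
\end{theo}

\section{Compactness and propagation of maxima for the doubled equation.}

We write $M[\xi]=M\xi\cdot\xi$ for a symmetric matrix $M$. Let $N:\R^d\to\R^d$ be continuous. A continuous function $W(t,x,y)$, defined on a product of open subsets of $\R$, $\R^d$ and $\R^d$, is called an {\em $N$-difference} if it has the following two properties. First,
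\begin{equation}\label{swap}
W(t,x,y)+W(t,x',y')=W(t,x,y')+W(t,x',y).
\end{equation}
Second, at every local maximum of $W-\Phi$ with $\Phi\in C^2$,
\begin{equation}\label{sub}
D^2\Phi\big[(1,N(\Phi_x),N(-\Phi_y))\big]\ge0 .
\end{equation}
We call $W$ {\em $\Lambda$-semiconvex} if $W+\frac\Lambda2(|x|^2+|y|^2)$ is convex in $(x,y)$ for each $t$. If $W$ is entire, its {\em modulus} is
$$\omega(a)=\sup_{t,y}W(t,y+a,y).$$
A finite modulus of a $\Lambda$-semiconvex difference is itself semiconvex, hence locally bounded.

\begin{lemma}\label{double}
If $u$ is a subsolution and $v$ a supersolution of (\ref{ar}), both continuous, then $W(t,x,y)=u(x)-v(y)$ is a $DH$-difference.
\end{lemma}
{\em Proof.} Put $Z=(x,y)$ and $U(Z)=u(x)-v(y)$. Suppose that $U-\Psi$ has a local maximum at $Z_0$. Let $A=D^2\Psi(Z_0)$ and $\xi=(DH(\Psi_x),DH(-\Psi_y))(Z_0)$. The theorem on sums \cite[Theorem 3.2]{CIL} and the two viscosity inequalities give $A[\xi]+\mu|A\xi|^2\ge0$ for every $\mu>0$. Hence $A[\xi]\ge0$.

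Now let $W-\Phi$ have a local maximum at $(t_0,Z_0)$, and define $\xi$ from $\Phi$ in the same way. At this point $\Phi_t=0$ and $\Phi_{tt}\ge0$, which proves (\ref{sub}) if $\xi=0$. If $\xi\ne0$, apply the first part to
$$\Psi(Z)=\Phi\big(t_0+\xi\cdot(Z-Z_0)/|\xi|^2,\,Z\big),$$
for which $D^2\Psi[\xi]=D^2\Phi[(1,\xi)]$ at $Z_0$. \qed

The variable $t$ allows us to use moving frames. If $W$ is an $N$-difference, $h,\tau>0$, and $P$ is symmetric and invertible, then by the chain rule
\begin{equation}\label{frame}
h^{-1}\Big(W(t_0+\tau t,\,x_0+\tau t\nu+Px,\,y_0+\tau t\nu+Py)-p\cdot P(x-y)-c\Big)
\end{equation}
is a difference for the field
$$\zeta\mapsto\tau P^{-1}\big(N(p+hP^{-1}\zeta)-\nu\big).$$
If $W$ is entire, $F$ is closed and $c$ is continuous, then
\begin{equation}\label{supconv}
\sup_{x',y'\in F}\big(W(t,x+x',y+y')-c(x')-c(y')\big)
\end{equation}
is again an $N$-difference, provided the supremum is locally attained in a fixed compact set. Indeed, (\ref{swap}) says that $W=f(t,x)-g(t,y)$, and this form is preserved. Also, a function touching (\ref{supconv}) from above touches one of the translates of $W$.

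\begin{lemma}\label{compact}
Let $N_k\to N$ locally uniformly, and let $W_k$ be $N_k$-differences on domains exhausting $\R\times\R^d\times\R^d$. Assume one of the following.
\begin{itemize}
\item[\rm(i)] On each compact set, the $W_k$ are uniformly bounded and equicontinuous in $(x,y)$, uniformly in $t$.
\item[\rm(ii)] The $W_k$ are entire and $\Lambda$-semiconvex, and their moduli are locally uniformly bounded above. Moreover, for each $T$ and all large $k$,
$$\max_{|x|,|y|\le1}W_k(t,x,y)\ge-1\quad\mbox{for }|t|\le T.$$
\end{itemize}
Then a subsequence converges locally uniformly to an entire $N$-difference.
\end{lemma}
{\em Proof.} Assume (ii), and use (\ref{swap}) with a point $(x',y')$ where the last maximum is attained. This bounds $W_k$ above on compact sets. Together with the lower bound at $(x',y')$, semiconvexity then gives local bounds and local Lipschitz bounds in $(x,y)$. So (ii) implies (i).

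Properties (\ref{swap}) and (\ref{sub}) pass to locally uniform limits. It remains to prove equicontinuity in $t$ under (i). Let $(t_0,Z_0)$ lie in a compact set, and let $|W_k|\le C$ on $\{|t-t_0|\le1,\ |Z-Z_0|\le1\}$. Given $\eta>0$, choose $K\ge2C$, independent of $k,t_0,Z_0$, such that
$$W_k(t_0,Z)\le W_k(t_0,Z_0)+\eta+K|Z-Z_0|^2\quad\mbox{for }|Z-Z_0|\le1.$$
With $s=|t-t_0|$ and $K'\ge2C$, the function
$$\Phi=W_k(t_0,Z_0)+\eta+K|Z-Z_0|^2+K'(2s-s^2)$$
dominates $W_k$ on the boundary of $\{0<s<1,\ |Z-Z_0|<1\}$. Inside this set, the left side of (\ref{sub}) is at most $-2K'+4K\sup_{B_{2K}}|N_k|^2$, which is negative for $K'$ large. Hence $W_k\le\Phi$, and
$$W_k(t,Z_0)-W_k(t_0,Z_0)\le\eta+2K'|t-t_0|.$$
Exchanging $t$ and $t_0$ finishes the proof. \qed

The next lemma says that an almost maximum propagates along a straight line. It is essential that $\theta$ does not depend on $R$.

\begin{lemma}\label{line}
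Let $N$ be locally Lipschitz, $W$ an entire $N$-difference, and $\varphi\in C^2(\R^d)$. Suppose that
$${\cal D}(t,y,a):=\varphi(a)-W(t,y+a,y)\ge|a-a_0|^2$$
for all $t$, all $y$ and all $a\in\overline B_r(a_0)$. Put $\nu=N(D\varphi(a_0))$.

For every $T\ge1$ and $\eta\in(0,1)$ there is $\theta>0$ with the following property. If ${\cal D}(t_0,y_0,a_0)\le\theta$, $R\ge1$ and $|s|\le T$, then there are $y\in\R^d$ and $a\in\overline B_r(a_0)$ such that
$$|y-y_0-Rs\nu|\le\eta R,\qquad{\cal D}(t_0+Rs,y,a)\le\eta .$$
\end{lemma}
{\em Proof.} We require $2\theta(1+T)^2\le\min(\eta,r^2)$. The case $s=0$ is then trivial. Let $s>0$ and set
$$\tau=\frac{t-t_0}R,\qquad b=\frac{y-y_0-(t-t_0)\nu}R,$$
$$\chi=K|b|^2-(1+\tau)^2,\qquad K=\frac{(1+T)^2}{\eta^2}.$$
Suppose that the conclusion fails, and minimize ${\cal D}+2\theta\chi$ over
$$-1\le\tau\le s,\qquad|b|\le\eta,\qquad|a-a_0|\le r.$$
This function is negative at $(t_0,y_0,a_0)$. It is nonnegative on the boundary: we have $\chi\ge0$ where $\tau=-1$ or $|b|=\eta$, and ${\cal D}\ge\min(\eta,r^2)$ where $\tau=s$ or $|a-a_0|=r$. So the minimum is attained at an interior point, where $|a-a_0|^2\le2\theta(1+T)^2$.

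At this point apply (\ref{sub}) to $\Phi=\varphi(x-y)+2\theta\chi$. The two velocities are
$$\nu_1=N(D\varphi(a)),\qquad\nu_2=N\big(D\varphi(a)-4\theta Kb/R\big).$$
They satisfy $|\nu_1-\nu_2|\le C\theta/R$ and $|\nu_2-\nu|\le C\sqrt\theta$, with $C$ independent of $\theta,R,s,t_0,y_0$. Therefore
$$0\le D^2\varphi(a)[\nu_1-\nu_2]+\frac{4\theta}{R^2}\big(K|\nu_2-\nu|^2-1\big)\le\frac\theta{R^2}(C'\theta-4),$$
which is false for small $\theta$. For $s<0$, use $\chi=K|b|^2-(1-\tau)^2$ on $s\le\tau\le1$. \qed

\section{Proof of Theorems \ref{th1} and \ref{th2}.}

Both theorems are deduced from the following one.

\begin{theo}\label{convex}
Let $G$ satisfy {\rm(H1)}. Let $W$ be an entire $DG$-difference whose modulus $\omega$ is continuous and satisfies $\omega(a)\le C(1+|a|)$. Then $\omega$ is convex.
\end{theo}

Its proof rests on two lemmas.

\begin{lemma}\label{zoom}
Let $N$ be locally Lipschitz, and let $W$ be an entire $\Lambda$-semiconvex $N$-difference with finite modulus $\omega$. Suppose that
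$$\omega(a_0+a)=\omega(a_0)+p\cdot a+\tfrac12X[a]+o(|a|^2).$$
Let $N_0$ be a locally uniform limit of $(N(p+\eps\,\cdot)-N(p))/\eps$ along a sequence $\eps\to0^+$. Then there is an entire $\Lambda$-semiconvex $N_0$-difference $V$ such that, for all $t,x,y$,
\begin{equation}\label{jet}
V(t,0,0)=0,\qquad V(t,x,y)\le\tfrac12X[x-y].
\end{equation}
\end{lemma}

\begin{lemma}\label{rigid}
Let $V$ be an entire semiconvex difference for the field $N(\zeta)=\zeta$. If $V$ satisfies (\ref{jet}), then $X\ge0$.
\end{lemma}

We first derive the theorems, and prove the lemmas afterwards.

\bigskip
\noindent{\em Proof of Theorem \ref{convex}.} Put $N=DG$. Apply (\ref{supconv}) with $F=\R^n$ and $c(x)=\frac\Lambda2|x|^2$. The result is $\Lambda$-semiconvex, and its modulus is
$$\sup_b\big(\omega(a+b)-\tfrac\Lambda4|b|^2\big),$$
which tends to $\omega(a)$ as $\Lambda\to\infty$. So we may assume that $W$ is semiconvex. The singular part of $D^2\omega$ is then nonnegative, and it suffices to prove $D^2\omega\ge0$ almost everywhere.

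Let $P(a)$ be a selection of the subdifferential of $\omega$. Almost every point $a_0$ has the following three properties.
\begin{itemize}
\item By Alexandrov's theorem, $\omega$ has an expansion as in Lemma \ref{zoom}, and $P(a_0+a)=p+Xa+o(|a|)$.
\item By Stepanov's theorem, $N\circ P$ has a differential $Y$ at $a_0$.
\item For some $j$, the point $a_0$ belongs to $P^{-1}(Z_j)$ and is a density point of this set.
\end{itemize}
Fix such a point, and take $N_0$ and $V$ as in Lemma \ref{zoom}. Since $N$ is locally Lipschitz, $N_0(Xa)=Ya$ for all $a$. The third property and (H1) give $Ya\cdot Xa\ge c_j|Xa|^2$.

Let $E$ be the range of $X$, which we may assume nontrivial, and let $\pi$ be the orthogonal projection onto $E$. We have just shown that $A=\pi N_0|_E$ is linear and positive definite. It is symmetric, since it is a locally uniform limit of gradient fields on $E$.

We now remove the variables orthogonal to $E$. Let $V_k$ be obtained from $V$ by (\ref{supconv}), with $c=0$ and $F=E^\perp\cap\overline B_k$. Since $X$ vanishes on $E^\perp$, each $V_k$ is $\Lambda$-semiconvex and satisfies (\ref{jet}). By Lemma \ref{compact}, this increasing sequence converges to an $N_0$-difference. The limit depends only on $(t,\pi x,\pi y)$. Testing it with functions of these variables shows that its restriction to $\R\times E\times E$ is a difference for the field $A$.

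Finally, (\ref{frame}) with the matrix $A^{1/2}$ turns this field into the identity. Lemma \ref{rigid} gives $A^{1/2}XA^{1/2}\ge0$ on $E$, and so $X\ge0$. \qed

\noindent{\em Proof of Theorem \ref{th1}.} Suppose that the statement fails along a sequence $\eps\to0$. We omit the index of the sequence. For each term there are $x_1,y_1\in B_{1/2}$ with
$$w(x_1)-w(y_1)>\eps^\beta|x_1-y_1|^\gamma .$$
The Lipschitz bound gives $|x_1-y_1|\ge(\eps^\beta/L)^{1/(1-\gamma)}$. Define
$${\cal E}(\delta,x,y)=w(x)-w(y)-|\delta^S(x-y)|,\qquad d(x,y)=1-\max(|x|,|y|),$$
and choose $\delta_1$ with $\delta_1^\kappa=\eps^\beta/2$. Since $|x_1-y_1|\le1$, for a fixed $M$ and small $\eps$ we have
$${\cal E}(\delta_1,x_1,y_1)\ge\tfrac12\eps^\beta|x_1-y_1|\ge\eps^M .$$

Fix $\lambda>0$ such that $\beta/\kappa+M/\lambda<1$. Note that ${\cal E}\le2\eps$ everywhere, and ${\cal E}\le0$ for $\delta\ge L^{1/\kappa}$. Hence
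$$\big(\delta\,d(x,y)\big)^\lambda\,{\cal E}(\delta,x,y)$$
attains a positive maximum over $(0,\infty)\times B_1\times B_1$, at a point $(\delta,\bar x,\bar y)$ with $\delta\le L^{1/\kappa}$. Write $d=d(\bar x,\bar y)$ and $h={\cal E}(\delta,\bar x,\bar y)$. Comparison with $(\delta_1,x_1,y_1)$ gives $\delta d\ge c\,\eps^{\beta/\kappa+M/\lambda}$. As $h\le2\eps$,
\begin{equation}\label{room}
\frac h{\delta d}\longrightarrow0 .
\end{equation}

Set
$$\Theta(t,x)=\bar y+\frac h\delta\,t\,DH(p_0)+h\,\delta^{-S}x,$$
$$W_\eps(t,x,y)=\frac{w(\Theta(t,x))-w(\Theta(t,y))}h .$$
By Lemma \ref{double} and (\ref{frame}), $W_\eps$ is a $DG_\delta$-difference. We have $\|\delta^{-S}\|\le C/\delta$. So (\ref{room}) shows that $1-|\Theta|\ge d/2$ on any given compact set, once $\eps$ is small. On that set, maximality applied with $s\delta$ in place of $\delta$ gives
\begin{equation}\label{sigma}
|W_\eps(t,x,y)|\le\sigma(x-y),\qquad\sigma(a):=\inf_{s>0}\big(|s^Sa|+(2/s)^\lambda\big).
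\end{equation}
The function $\sigma$ tends to zero at the origin and is $o(|a|)$ at infinity.

Let $a_\eps=\delta^S(\bar x-\bar y)/h$, so that
\begin{equation}\label{nontrivial}
W_\eps(0,a_\eps,0)=1+|a_\eps| .
\end{equation}
Comparison with $(\delta/2,\bar x,\bar y)$ gives $(1-2^{-\kappa})|a_\eps|\le2^\lambda$. We may therefore assume that $a_\eps\to a_*$.

Along a subsequence, $G_\delta$ converges to a function $G$ satisfying (H1). This is clear if $\delta$ has a positive limit, and it is (H2) if $\delta\to0$. The functions are convex and $G$ is $C^1$, so $DG_\delta\to DG$ locally uniformly.

We have $W_\eps(t,x,y)-W_\eps(t,x',y)=W_\eps(t,x,x')$, and similarly in $y$. Thus (\ref{sigma}) and Lemma \ref{compact} produce a limit which is an entire $DG$-difference. Its modulus satisfies
$$\omega(0)=0,\qquad|\omega(a)-\omega(a')|\le\sigma(a-a'),\qquad\omega(a_*)\ge1,$$
the last inequality coming from (\ref{nontrivial}). By Theorem \ref{convex}, $\omega$ is convex. Hence $m\le\omega(ma_*)\le\sigma(ma_*)$ for all $m\ge1$. This is impossible for large $m$. \qed

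\noindent{\em Proof of Theorem \ref{th2}.} (i) Fix $\beta\in(0,\kappa)$, and choose $\gamma<1$ with $1-\gamma<\beta(1-\alpha)$. Apply Theorem \ref{th1} to $u(R\,\cdot)/R$, with $\eps=CR^{\alpha-1}$. For $w=u-p_0\cdot x$, fixed $x,y$ and large $R$, we get
$$|w(x)-w(y)|\le C^\beta R^{1-\gamma-\beta(1-\alpha)}|x-y|^\gamma .$$
Letting $R\to\infty$ shows that $w$ is constant.

(ii) By Lemma \ref{double} and Theorem \ref{convex}, $\omega(a)=\sup_x(u(x+a)-u(x))$ is convex, and it vanishes at $0$. So, for $0<s<1$,
$$\omega(a)\ge\frac{\omega(sa)}s\ge\frac{u(x+sa)-u(x)}s .$$
This gives $\omega(a)\ge Du(x)\cdot a$ for almost every $x$. The reverse inequality in (ii) holds for every Lipschitz function. Under the last assumption of (ii), $\omega(a)-p_0\cdot a$ is positively homogeneous and $o(|a|)$, so it vanishes. Thus $Du=p_0$. \qed

We turn to the two lemmas.

\bigskip
\noindent{\em Proof of Lemma \ref{zoom}.} For small $r$, Lemma \ref{line} applies with
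$$\varphi(a)=\omega(a_0)+p\cdot(a-a_0)+(\|X\|+2)|a-a_0|^2,\qquad\nu=N(p).$$
Choose $(t_k,y_k)$ such that $W(t_k,y_k+a_0,y_k)\to\omega(a_0)$, and put
\begin{align*}
W_k(t,x,y)={}&W(t_k+t,\ y_k+a_0+t\nu+x,\ y_k+t\nu+y)\\
&-\omega(a_0)-p\cdot(x-y).
\end{align*}
These are $\Lambda$-semiconvex differences for the field $N(p+\cdot)-\nu$. They all have the modulus
$$\rho(a)=\omega(a_0+a)-\omega(a_0)-p\cdot a.$$

Use Lemma \ref{line} with $R=1$. Given $T$ and $\eta$, for all large $k$ and every $|t|\le T$ there is a point $(x,y)$ with
$$|y|\le\eta,\qquad|x-y|^2\le\eta,\qquad W_k(t,x,y)\ge-\eta.$$
By Lemma \ref{compact}, a subsequence converges to a difference $W_\infty$, and $W_\infty(t,0,0)\ge0$ for every $t$. Since $W_\infty\le\rho(x-y)$, we have in fact $W_\infty(t,0,0)=0$.

The functions $\eps^{-2}W_\infty(t,\eps x,\eps y)$ are $\Lambda$-semiconvex differences for the fields $(N(p+\eps\,\cdot)-\nu)/\eps$, and they vanish at $x=y=0$. Their moduli are at most $\eps^{-2}\rho(\eps a)$, which tends locally uniformly to $\frac12X[a]$. A second application of Lemma \ref{compact} gives $V$. \qed

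\noindent{\em Proof of Lemma \ref{rigid}.} Let $\Lambda$ be a semiconvexity constant of $V$. Let $\cal Q$ be the set of symmetric matrices $Q$ for which some entire $\Lambda$-semiconvex difference for the identity field satisfies (\ref{jet}) with $Q$ in place of $X$. This set contains $X$, and it is closed by Lemma \ref{compact}. Semiconvexity in $x$ at the origin shows that $Q\ge-\Lambda I$ for every $Q\in\cal Q$.

Suppose that $X$ has a negative eigenvalue. Choose a positive definite matrix $B$ with $\tr(BX)<0$. The sublevel sets of $Q\mapsto\tr(BQ)$ in $\cal Q$ are compact, so there is a minimizer $Q$, and $\tr(BQ)<0$. Let $U$ be a difference associated with $Q$, and let $\omega$ be its modulus.

\medskip
\noindent{\bf Claim:} $\omega(a)=\frac12Q[a]$ for all $a$.
\medskip

By Lemma \ref{zoom}, $D^2\omega(a)\in\cal Q$ for almost every $a$. So the semiconvex function $g(a)=\omega(a)-\frac12Q[a]$ satisfies $\tr(BD^2g)\ge0$ almost everywhere, and hence in the sense of distributions. Moreover $g\le0$ and $g(0)=0$. The strong maximum principle gives $g\equiv0$, which is the Claim.

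\medskip
Since $U(t,0,0)=0$, property (\ref{swap}) gives a second upper bound:
\begin{equation}\label{second}
U(t,x,y)=U(t,x,0)+U(t,0,y)\le\tfrac12Q[x]+\tfrac12Q[y].
\end{equation}
We shall follow an almost maximum into the region where the right side is very negative.

Let $e$ be a unit vector with $Qe=-\mu e$ and $\mu>0$. Choose $T\ge1$ so large that
\begin{equation}\label{negative}
Q[z]\le-2\|Q\|-2\quad\mbox{whenever }|z+T\mu e|\le4.
\end{equation}
Apply Lemma \ref{line} to $U$, with
$$a_0=e,\qquad r=1,\qquad\eta=\tfrac12,\qquad\varphi(a)=\tfrac12Q[a]+|a-e|^2.$$
Here $\nu=-\mu e$. Let $\theta$ be the constant given by that lemma. By the Claim, there is $(t_0,y_0)$ with ${\cal D}(t_0,y_0,e)\le\theta$.

Now take $R=1+|y_0|$ and $s=T$. We obtain a point $(t,x,y)$ with
$$|y+RT\mu e|\le2R,\qquad|x-y|\le2,$$
$$U(t,x,y)\ge\varphi(x-y)-\tfrac12\ge-2\|Q\|-\tfrac12.$$
Both $x/R$ and $y/R$ lie in the ball of (\ref{negative}). Therefore (\ref{second}) yields $U(t,x,y)\le-R^2(2\|Q\|+2)$, a contradiction. \qed

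It remains to check the hypotheses in the examples.

\begin{prop}\label{classes}
In each of the cases {\rm(a)}, {\rm(b)}, {\rm(c)}, the function $H$ satisfies {\rm(H1)}, and {\rm(H2)} at every point.
\end{prop}
{\em Proof.} In case (a), take $Z_j=\overline B_j$ and $S=\frac12I$. Every limit of $G_\delta$ has its Hessian between two positive constants, so it satisfies (H1).

In case (c), take for the $Z_j$ all products of sets of the form $\{0\}$, $[1/m,m]$ or $[-m,-1/m]$, with $m$ a positive integer. Let $S$ be diagonal, with entry $1/r_i$ if the $i$-th coordinate of $p_0$ vanishes, and $1/2$ otherwise. Then $G_\delta$ converges to another function of the form (c).

In case (b) we use a theorem of Schulz \cite{Sch}. Let $G$ be smooth and convex, with $G(0)=0$ and $DG(0)=0$, and suppose that it vanishes to finite order along every line through $0$. The theorem provides a symmetric matrix $S$, whose eigenvalues are reciprocals of even integers, such that $\delta^{-1}G(\delta^S\zeta)$ converges as $\delta\to0$ to a convex polynomial which is positive outside the origin.

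The convergence is locally uniform, by convexity. The limit is coercive, so it again belongs to class (b). It is therefore enough to prove (H1) for this class. The theorem also gives $G(q)\ge c|q|^{1/\kappa}$ for small $q$. By convexity, at each $p_0$,
\begin{equation}\label{order}
|DH(p)-DH(p_0)|\ge c|p-p_0|^{1/\kappa-1}\quad\mbox{for $p$ near }p_0,
\end{equation}
where $c$ and $\kappa$ depend on $p_0$.

We show by induction on $m$ that every smooth embedded $m$-dimensional submanifold $\cal M$ of $\R^n$ is covered by countably many sets as in (H1). The case $m=0$ is trivial, and $m=n$ is our assertion. It suffices to work in one chart $\Gamma(s_1,\dots,s_m)$. Put $F=DH\circ\Gamma$.

If $DF(s)$ has rank $m$, then the nonnegative matrix $D^2H$ is positive definite on the tangent space at $\Gamma(s)$. The inequality in (H1) then holds on a compact neighborhood of this point in $\cal M$. Countably many such neighborhoods cover all these points.

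Suppose that $DF(s)$ has rank $\ell<m$. Choose $\ell$ components of $F$ and $m-\ell$ of the $s_i$ which together form coordinates near $s$. Let $\partial$ be the coordinate vector field of one of these $s_i$. It is defined on the open set where the chosen functions have independent differentials, and only finitely many fields arise in this way. The rank condition gives $\partial F(s)=0$. By (\ref{order}), $F-F(s)$ does not vanish to infinite order along the integral curve of $\partial$ through $s$. Hence, for some component $F_i$ and some $k\ge2$, the point $s$ belongs to
$$\{\partial^{k-1}F_i=0,\ \partial^kF_i\ne0\}.$$
These sets form a countable family of smooth hypersurfaces of the chart. The induction hypothesis applies to their images under $\Gamma$. \qed

\begin{thebibliography}{99}

\bibitem{ACJS} S. N. Armstrong, M. G. Crandall, V. Julin, C. K. Smart, {\em Convexity criteria and uniqueness of absolutely minimizing functions}, Arch. Ration. Mech. Anal. 200 (2011).

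\bibitem{BB} G. Barles, J. Busca, {\em Existence and comparison results for fully nonlinear degenerate elliptic equations without zeroth-order term}, Comm. Partial Differential Equations 26 (2001).

\bibitem{BD} I. Birindelli, F. Demengel, {\em $C^{1,\beta}$ regularity for Dirichlet problems associated to fully nonlinear degenerate elliptic equations}, ESAIM Control Optim. Calc. Var. 20 (2014).

\bibitem{Bo} J.-M. Bony, {\em Principe du maximum, in\'egalit\'e de Harnack et unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques d\'eg\'en\'er\'es}, Ann. Inst. Fourier 19 (1969).

\bibitem{CIL} M. G. Crandall, H. Ishii, P.-L. Lions, {\em User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992).

\bibitem{CWY} M. G. Crandall, C. Wang, Y. Yu, {\em Derivation of the Aronsson equation for $C^1$ Hamiltonians}, Trans. Amer. Math. Soc. 361 (2009).

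\bibitem{ES} L. C. Evans, C. K. Smart, {\em Everywhere differentiability of infinity harmonic functions}, Calc. Var. Partial Differential Equations 42 (2011).

\bibitem{FMZ} P. Fa, Q. Miao, Y. Zhou, {\em Everywhere differentiability of absolute minimizers for locally strongly convex and concave Hamiltonian $H(p)\in C^0(\R^n)$ with $n\ge3$}, arXiv:1901.10174.

\bibitem{FWZ} P. Fa, C. Wang, Y. Zhou, {\em Regularity of absolute minimizers for continuous convex Hamiltonians}, arXiv:1901.02379.

\bibitem{IS} C. Imbert, L. Silvestre, {\em $C^{1,\alpha}$ regularity of solutions of some degenerate fully non-linear elliptic equations}, Adv. Math. 233 (2013).

\bibitem{K} N. Katzourakis, {\em Explicit singular viscosity solutions of the Aronsson equation}, C. R. Math. Acad. Sci. Paris 349 (2011).

\bibitem{O} OpenAI, {\em Uniform interior $C^{1,\alpha}$ estimates for infinity-harmonic functions}, preprint, October 2026, github.com/openai/math.

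\bibitem{S} O. Savin, {\em $C^1$ regularity for infinity harmonic functions in two dimensions}, Arch. Ration. Mech. Anal. 176 (2005).

\bibitem{Sch} H. Schulz, {\em Convex hypersurfaces of finite type and the asymptotics of their Fourier transforms}, Indiana Univ. Math. J. 40 (1991).

\bibitem{WY} C. Wang, Y. Yu, {\em $C^1$-regularity of the Aronsson equation in $\R^2$}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 25 (2008).

\end{thebibliography}

\end{document}
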